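\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{On the product formula for the Whittaker function:\\ a short proof from the differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the product formula of Sousa, Guerra and Yakubovich for the Whittaker function $W_{\alpha,\nu}$. The chain rule and an integration by parts show that the integral in the formula solves Whittaker's equation, and a Gaussian limit identifies the solution. All complex values of $\alpha$ and $\nu$ are treated at once, without integral transforms or analytic continuation.
\end{abstract}

\section{Introduction}

A \emph{product formula} for a family of functions $\{\chi_\lambda\}$ expresses $\chi_\lambda(x)\chi_\lambda(y)$ as the integral of $\chi_\lambda$ against a kernel which depends on $x$ and $y$ but is the same for every $\lambda$. Its role is that of the identity $e^{i\lambda x}e^{i\lambda y}=e^{i\lambda(x+y)}$ in Fourier analysis: it provides a convolution adapted to expansions in the $\chi_\lambda$. A classical example is Macdonald's formula for the modified Bessel function $K_\nu$, which underlies the Kontorovich--Lebedev convolution.

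Sousa, Guerra and Yakubovich \cite[Theorem 3.1]{SGY} extended Macdonald's formula to the Whittaker functions $W_{\alpha,\nu}$, with a kernel built from the parabolic cylinder function $D_{2\alpha}$, and so obtained a convolution for the index Whittaker transform. Their proof, which is the only one known to us, first assumes $\alpha<0$ and $\nu\in i\mathbb{R}$. It writes the product as an integral of a Gauss hypergeometric function and arrives at the kernel by means of six tabulated integrals and two applications of the uniqueness theorem for the Laplace transform. The general case then requires analytic continuation, with estimates uniform in both parameters. Later, Yakubovich \cite{Yak} extended the hypergeometric representation to factors with different parameters. The three authors also used degenerate hyperbolic equations to establish product formulas for a large class of Sturm--Liouville operators \cite{SGY2}; there the explicit Whittaker kernel is quoted from their earlier work.

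Our purpose is to prove the formula, for all $\alpha,\nu\in\mathbb{C}$, directly from the definition of $W_{\alpha,\nu}$. We check that the integral, as a function of $x$, satisfies the right differential equation and has the right behavior at infinity. No integral representation of a special function is used, and the only integral we evaluate is $\int_{\mathbb{R}}e^{-s^2}ds$.

The general method is not ours. Integral equations for special functions have been derived from differential identities for their kernels at least since Whittaker's work on Lam\'e functions \cite[\S23.6]{WW}. The closest model is the proof by Halln\"as and Langmann \cite{HL} of a product formula for the quartic oscillator, which likewise combines a symmetric kernel identity, integration by parts and an asymptotic evaluation. Both of our steps also have counterparts in \cite{SGY}. For real $\alpha<\frac12$, the identity of Lemma \ref{lem:sym} below appears in \cite[Subsection 4.3]{SGY}, where it is a \emph{consequence} of the product formula and of the inversion theorem for the index Whittaker transform. For real $\alpha\le\frac12$, the concentration of the kernel as $x\to\infty$ is \cite[Proposition 4.3(d)]{SGY}. We use neither result. What we add is that both properties can be verified in a few lines for every complex $\alpha$, and that together they imply the formula.

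Section \ref{sec:prel} lists the textbook facts that we need. Section \ref{sec:main} contains the statement of the product formula and its proof.

\section{Preliminaries}\label{sec:prel}

Complex powers are taken only of positive numbers, with the real logarithm. We write $\theta_x=x\,\partial/\partial x$. The letters $C$ and $N$ denote positive constants, not always the same ones, which may depend on the parameters.

For $\alpha,\nu\in\mathbb{C}$, the Whittaker function $W_{\alpha,\nu}$ is the only solution on $(0,\infty)$ of
\[
W''+\Bigl(-\frac14+\frac{\alpha}{x}+\frac{1/4-\nu^2}{x^2}\Bigr)W=0
\]
such that $W(x)\sim x^\alpha e^{-x/2}$ as $x\to\infty$; a second solution grows like $x^{-\alpha}e^{x/2}$ \cite[\S13.14]{DLMF}. It is convenient to put
\[
u(x):=x^{-1/2}W_{\alpha,\nu}(x),\qquad L_x:=\theta_x^2-\frac{x^2}{4}+\alpha x .
\]
Whittaker's equation becomes $L_xu=\nu^2u$. By linearity, for every $\ell\in\mathbb{C}$ (including $\ell=0$),
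\begin{equation}\label{eq:unique}
L_xF=\nu^2F\quad\text{and}\quad\lim_{x\to\infty}x^{\frac12-\alpha}e^{\frac x2}F(x)=\ell
\qquad\Longrightarrow\qquad F=\ell\,u .
\end{equation}
The origin is a regular singular point, so every Whittaker function is $O(x^{-N})$ there for some $N$. Since $\theta_xW_{\alpha,\nu}=(\frac x2-\alpha)W_{\alpha,\nu}-W_{\alpha+1,\nu}$ \cite[\S13.15(ii)]{DLMF}, we have the crude bound
\begin{equation}\label{eq:growth}
|u(x)|+|\theta_xu(x)|\le C\,(x^N+x^{-N})\qquad(x>0).
\end{equation}

For $\mu\in\mathbb{C}$, the parabolic cylinder function $D_\mu(z)$ satisfies $D_\mu''+(\mu+\frac12-\frac{z^2}{4})D_\mu=0$, and $D_\mu(z)\sim z^\mu e^{-z^2/4}$ as $z\to+\infty$ \cite[\S8.2 and Equation 8.4(1)]{Erd}. Put $h_\mu(z):=e^{-z^2/4}D_\mu(z)$. These two facts and the differentiation formula \cite[Equation 8.2(16)]{Erd} take the form
\begin{gather}
h_\mu''+zh_\mu'+(\mu+1)h_\mu=0, \label{eq:hode}\\
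h_\mu(z)=z^\mu e^{-z^2/2}R_\mu(z),\quad\text{where } R_\mu(z)\to1\text{ as }z\to+\infty, \label{eq:hasym}\\
h_\mu'=-h_{\mu+1}. \label{eq:hder}
\end{gather}
Being continuous on $(0,\infty)$, the function $R_\mu$ is bounded on $[\delta,\infty)$ for each $\delta>0$.

\section{The Whittaker product formula}\label{sec:main}

For $x,y,\xi>0$ we introduce the three symmetric functions
\[
\sigma:=\frac{x+y+\xi}{2},\qquad
p:=\Bigl(\frac{xy\xi}{2}\Bigr)^{1/2},\qquad
z:=p\Bigl(\frac1x+\frac1y+\frac1\xi\Bigr)=\frac{xy+x\xi+y\xi}{(2xy\xi)^{1/2}} .
\]

\begin{theorem}[Sousa, Guerra and Yakubovich]\label{thm:main}
For all $\alpha,\nu\in\mathbb{C}$ and $x,y>0$,
\begin{equation}\label{eq:main}
W_{\alpha,\nu}(x)\,W_{\alpha,\nu}(y)=\int_0^\infty W_{\alpha,\nu}(\xi)\,k_\alpha(x,y,\xi)\,\frac{d\xi}{\xi^2},
\end{equation}
where the integral converges absolutely and
\[
k_\alpha(x,y,\xi):=2^{-1-\alpha}\pi^{-\frac12}(xy\xi)^{\frac12}\exp\Bigl(\sigma-\frac{z^2}{4}\Bigr)D_{2\alpha}(z).
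\]
\end{theorem}

The proof rests on two lemmas about the function
\[
G_\alpha(x,y,\xi):=e^{\sigma}h_{2\alpha}(z),
\]
in terms of which $k_\alpha=2^{-1-\alpha}\pi^{-1/2}(xy\xi)^{1/2}G_\alpha$. The first lets us move the operator $L$ from one variable to another.

\begin{lemma}\label{lem:sym}
For every $\alpha\in\mathbb{C}$ we have $L_xG_\alpha=L_\xi G_\alpha$.
\end{lemma}

\begin{proof}
Since $\theta_xp=p/2$,
\[
\theta_xz=\frac z2-\frac px,\qquad
\theta_x^2z=\frac z4,\qquad
(\theta_xz)^2=\frac{z^2}{4}-\frac{p^2}{x}\Bigl(\frac1y+\frac1\xi\Bigr)=\frac{z^2}{4}-\sigma+\frac x2 .
\]
Write $h=h_{2\alpha}$. As $\theta_x\sigma=x/2$, the product and chain rules give
\begin{equation}\label{eq:key}
\begin{aligned}
e^{-\sigma}L_x\bigl[e^\sigma h(z)\bigr]
&=\Bigl[\theta_x^2+x\theta_x+\bigl(\alpha+\tfrac12\bigr)x\Bigr]h(z)\\
&=\Bigl(\frac{z^2}{4}-\sigma\Bigr)h''+\Bigl(\frac z4-p\Bigr)h'
+\frac x2\Bigl[h''+zh'+(2\alpha+1)h\Bigr].
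\end{aligned}
\end{equation}
The last bracket vanishes by \eqref{eq:hode}. Thus $L_xG_\alpha$, like $G_\alpha$, is a function of $\sigma$, $p$ and $z$ alone, and is unchanged when $x$ and $\xi$ are interchanged.
\end{proof}

The second lemma gives a Gaussian bound in the variable $\log(\xi/y)$. It will justify every limiting operation in the proof.

\begin{lemma}\label{lem:gauss}
Fix $\alpha\in\mathbb{C}$ and $y>0$. For $x>0$ and $t\in\mathbb{R}$, put $r:=\cosh\frac t2+\frac{y}{2x}e^{t/2}$. Then
\[
G_\alpha(x,y,ye^t)=(2x)^\alpha e^{-x/2}\,g_\alpha(x,t),
\]
where
\begin{equation}\label{eq:g}
g_\alpha(x,t):=r^{2\alpha}\,R_{2\alpha}\bigl(r\sqrt{2x}\bigr)\exp\Bigl(-x\sinh^2\frac t2-\frac{y^2e^t}{4x}\Bigr).
\end{equation}
Moreover, for each $\delta>0$ there is a constant $C$ such that
\begin{equation}\label{eq:bound}
|g_\alpha(x,t)|\le C\,e^{|\alpha t|-xt^2/4}\qquad(x\ge\delta,\ t\in\mathbb{R}).
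\end{equation}
\end{lemma}

\begin{proof}
For $\xi=ye^t$ we have $z=r\sqrt{2x}$, and so
\[
\frac{z^2}{2}=x\cosh^2\frac t2+\frac{y+\xi}{2}+\frac{y^2e^t}{4x}
=\sigma+\frac x2+x\sinh^2\frac t2+\frac{y^2e^t}{4x}.
\]
Inserting this in \eqref{eq:hasym} gives the formula for $G_\alpha$. If $x\ge\delta$, then $1\le r\le(1+y/\delta)e^{|t|/2}$. Hence $|r^{2\alpha}|\le Ce^{|\alpha t|}$ and $|R_{2\alpha}(r\sqrt{2x})|\le C$, and \eqref{eq:bound} follows from $\sinh^2\frac t2\ge\frac{t^2}{4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\alpha,\nu\in\mathbb{C}$ and $y>0$, and substitute $\xi=ye^t$, so that $\theta_\xi=\partial/\partial t$. After division by $(xy)^{1/2}$, formula \eqref{eq:main} states that
\[
F(x):=2^{-1-\alpha}\pi^{-\frac12}\int_{\mathbb{R}}G_\alpha(x,y,ye^t)\,u(ye^t)\,dt
\]
is equal to $u(y)\,u(x)$. We verify the two hypotheses of \eqref{eq:unique} with $\ell=u(y)$.

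\medskip
\emph{The differential equation.} By \eqref{eq:hder}, the functions $\theta_x^jG_\alpha$ and $\theta_\xi^jG_\alpha$ $(j=0,1,2)$ are linear combinations of $G_\alpha$, $G_{\alpha+1/2}$ and $G_{\alpha+1}$ whose coefficients are polynomials in $x^{\pm1/2}$ and $\xi^{\pm1/2}$. By Lemma \ref{lem:gauss} they are therefore $O(e^{N|t|-\delta t^2/4})$, uniformly for $x\in[\delta,1/\delta]$, for any $0<\delta<1$. By \eqref{eq:growth}, $u(\xi)$ and $\theta_\xi u(\xi)$ are $O(e^{N|t|})$. Consequently the integral converges absolutely, we may differentiate it twice under the integral sign, and we may integrate by parts twice in $t$ without boundary terms. Lemma \ref{lem:sym} then gives
\[
L_x\int_{\mathbb{R}}G_\alpha\,u(\xi)\,dt
=\int_{\mathbb{R}}(L_\xi G_\alpha)\,u(\xi)\,dt
=\int_{\mathbb{R}}G_\alpha\,L_\xi u(\xi)\,dt
=\nu^2\int_{\mathbb{R}}G_\alpha\,u(\xi)\,dt,
\]
that is, $L_xF=\nu^2F$.

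\medskip
\emph{The limit at infinity.} By Lemma \ref{lem:gauss} and the substitution $t=2s/\sqrt x$,
\[
x^{\frac12-\alpha}e^{\frac x2}F(x)
=\frac{1}{\sqrt\pi}\int_{\mathbb{R}}g_\alpha\Bigl(x,\frac{2s}{\sqrt x}\Bigr)\,u\bigl(ye^{2s/\sqrt x}\bigr)\,ds .
\]
Let $x\to\infty$ with $s$ fixed. Then $t\to0$, $r\to1$ and $x\sinh^2\frac t2\to s^2$, so by \eqref{eq:g} and \eqref{eq:hasym} the integrand tends to $e^{-s^2}u(y)$. For $x\ge1$ its modulus is at most $Ce^{N|s|-s^2}$, by \eqref{eq:bound} and \eqref{eq:growth}. Dominated convergence yields
\[
\lim_{x\to\infty}x^{\frac12-\alpha}e^{\frac x2}F(x)=\frac{u(y)}{\sqrt\pi}\int_{\mathbb{R}}e^{-s^2}ds=u(y).
\]
By \eqref{eq:unique}, $F(x)=u(y)\,u(x)$ for all $x>0$.
\end{proof}

\begin{remark}
\textbf{(a)} The computation \eqref{eq:key} is valid for every smooth function $h$, and gives
\[
(L_x-L_\xi)\bigl[e^\sigma h(z)\bigr]=\frac{x-\xi}{2}\,e^\sigma\bigl[h''+zh'+(2\alpha+1)h\bigr].
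\]
This accounts for the parabolic cylinder function: a kernel of the form $e^\sigma h(z)$ satisfies the identity of Lemma \ref{lem:sym} exactly when $h$ solves \eqref{eq:hode} with $\mu=2\alpha$. The same kernel serves for every $\nu$ because $\nu^2$ is only an eigenvalue of $L$.

\smallskip
\noindent\textbf{(b)} As observed in \cite{SGY}, the case $\alpha=0$ of the theorem is Macdonald's formula
\[
K_\nu(x)K_\nu(y)=\frac12\int_0^\infty K_\nu(\xi)\exp\Bigl(-\frac{xy}{2\xi}-\frac{x\xi}{2y}-\frac{y\xi}{2x}\Bigr)\frac{d\xi}{\xi},
\]
because $h_0(z)=e^{-z^2/2}$ and, in this case, $u(2x)=\pi^{-1/2}K_\nu(x)$. We have not used this formula, so the argument above proves it as well.
\end{remark}

\end{document}
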